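\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Ends and torsion in non-orientable $PD_3$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hillman's structure theorem for indecomposable
non-orientable $PD_3$-complexes, by letting the finite subgroups of the
fundamental group act on its ends.
\end{abstract}

\maketitle

By a theorem of Turaev, free product decompositions of the fundamental group $\pi$
of a $PD_3$-complex are realized by connected sums \cite{tu}.
The group of an indecomposable complex may nevertheless split over nontrivial
finite subgroups.
Crisp showed that in the orientable case this forces $\pi$ to be virtually
free \cite{Cr}.
Hillman analysed the virtually free case in \cite{Hi12}, and then settled the
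non-orientable case in \cite{Hi17}. (See also Chapter 7 of \cite{Hi24}.)
We shall give a new proof of the main theorem of \cite{Hi17},
which is Theorem 7 in \S3 below:

{\it If the group $\pi$ of an indecomposable non-orientable $PD_3$-complex has
infinitely many ends, then it is the group of a finite graph of one-ended groups,
with each edge group generated by an orientation-reversing involution.
The orientation subgroup is a free product of one or more $PD_3$-groups and a
free group.}

The proof in \cite{Hi17} starts from the results of \cite{Cr} and \cite{Hi12}.
It uses the list of finite groups of cohomological period 4 to pass to finite covers
of special types, and excludes these by module calculations with Turaev's
realization criterion.
We use instead one exact sequence, which relates the cohomology of a finite subgroup
$F<\pi$ to its action on the ends of $\pi$.
If $F$ reverses orientation, the sequence shows that $H^4(F;\Z)$ is detected on
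orientation-reversing involutions, and this forces $|F|=2$ (Lemma 4).
The same sequence yields what is needed from \cite{Cr} and \cite{Hi12},
so no result of these three papers is assumed,
and no classification of finite groups is used.

The closest earlier argument is that of Crisp, who applied the dimension shift of
Lemma 2 to cyclic subgroups, describing $H^1(\pi;\Z[\pi])$ by means of a tree.
(See \cite{Cr}, Lemma 2.10 of \cite{Hi} and \S2 of \cite{wall}.)
The use of Tate cohomology to study fixed points follows Swan's approach to
Smith theory \cite{Sw}.
The main new point is the proof of Lemma 4, in which the shift is also applied to
non-cyclic subgroups.

\section{notation and cited results}

Throughout, $X$ is a (finitely dominated) $PD_3$-complex, $\pi=\pi_1(X)$, and
$w:\pi\to\{\pm1\}$ is the orientation character.
We write $\Z^w$ for $\Z$ with $\pi$ acting through $w$.
Following \cite{Hi17}, we put $H^+=H\cap\mathrm{Ker}(w)$ for $H\leq\pi$,
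call $H$ {\it orientable\/} if $H=H^+$, and write $\Z/2\Z^-$ for a
non-orientable subgroup of order 2.
Centralizers and normalizers are denoted by $C_\pi(-)$ and $N_\pi(-)$.

A finite connected graph of groups $(\mathcal{G},\Gamma)$ is {\it reduced\/} if the
group of each edge which is not a loop is proper in both adjacent vertex groups.
It is {\it admissible\/} if, in addition, the edge groups are finite and nontrivial,
and each vertex group is finite or is finitely generated with one end.
Its fundamental group $\pi\mathcal{G}$ acts on the Bass--Serre tree $T$ with
quotient $\Gamma$, and every finite subgroup fixes a vertex of $T$.

We shall quote four theorems.
\begin{enumerate}
\item (the Splitting Theorem)
{\sl If $\pi\cong G_1*G_2$ then $X$ is homotopy equivalent to a connected sum of
$PD_3$-complexes with fundamental groups $G_1$ and $G_2$.}
\item (accessibility)
{\sl A finitely presentable group is the fundamental group of a finite graph of groups
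whose edge groups are finite and whose vertex groups are finitely generated, with at
most one end.}
\item (periodicity)
{\sl If $F$ is finite and $H^4(F;\Z)\cong\Z/|F|\Z$ then each Sylow subgroup of $F$
is cyclic or a generalized quaternion $2$-group.}
\item (Burnside's Theorem)
{\sl If a Sylow $p$-subgroup of a finite group $F$ is central in its normalizer then
$F$ has a normal $p$-complement.}
\end{enumerate}
For (1) see \cite{tu} or Theorem 2.7 of \cite{Hi24}; for (2), Theorem VI.6.3 of
\cite{DD}; for (3), Theorems VI.9.1 and VI.9.5 of \cite{Br}; and for (4), 10.1.8 of
\cite{rob}. The last two are used only in Lemmas 5 and 6.

The graph in (2) may be made reduced by collapsing edges.
If it then has a trivial edge group, the group is $\Z$ or a proper free product.
Thus if $X$ is indecomposable and $\pi\not\cong\Z$ then $\pi\cong\pi\mathcal{G}$ with
$(\mathcal{G},\Gamma)$ admissible.

We also need some standard cohomology of finite groups \cite{Br}.
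Tate cohomology $\widehat{H}^n$ vanishes on projective modules, and agrees with $H^n$
for $n>0$.
If $C$ is finite cyclic then $H^3(C;\Z)=0$ and $H^4(C;\Z)\cong\Z/|C|\Z$,
and an automorphism $c\mapsto c^r$ acts on the latter group as multiplication by $r^2$.
If $D$ is dihedral of order $2p$, with $p$ prime, then $H^4(D;\Z)$ is $\Z/2p\Z$ for $p$
odd, and is $(\Z/2\Z)^3$ for $p=2$, when $D=(\Z/2\Z)^2$.

\section{ends}

In this section $\pi$ may be any infinite finitely presentable group.
The facts recorded here are classical; the first goes back to Specker \cite{Sp}.

Let $K$ be the universal cover of the 2-complex of a finite presentation of $\pi$.
Its 1-skeleton is a Cayley graph, on which $\pi$ acts from the left.
For each finite set $B\subset\pi$ let $\E_B$ be the finite set of infinite components
which remain when $B$ is deleted from this graph.
The space of ends $\E=\varprojlim\E_B$ is a nonempty $\pi$-space, independent of the
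presentation.
A sequence in $\pi$ converges to the end $(y_B)$ if it eventually lies in each $y_B$.
Every end is such a limit, every infinite subset of $\pi$ contains a sequence
converging to an end, and sequences a bounded distance apart have the same limit.

Let $A_B$ be the group of functions $\E_B\to\Z$.
Then $A=\varinjlim A_B$ is the $\Z[\pi]$-module of locally constant functions
$\E\to\Z$. The constants form a submodule $\Z$.

\begin{lemma}
With this notation:
\begin{enumerate}
\item $H^1(\pi;\Z[\pi])\cong A/\Z$ as left modules, where $g\in\pi$ acts on the
cohomology group through right multiplication by $g^{-1}$;
\item each finitely generated one-ended subgroup fixes an end, as does each element
with infinite centralizer, while central elements fix every end;
\item if $F<\pi$ is finite then, for all sufficiently large finite $F$-invariant
sets $B$, the stabilizer $F_y$ of each $y\in\E_B$ fixes an end.
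\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module in question is $H^1_c(K;\Z)$.
As $K$ is simply connected, the finitely supported 1-cocycles are the coboundaries
$\delta f$ of those functions $f:\pi\to\Z$ which are constant on each component of
the complement of some finite set.
The cocycle determines $f$ up to a constant.
Each such $f$ defines an element of $A$, and all elements of $A$ arise in this way.
The element is 0 if and only if $f$ has finite support.

(2) Let $G$ be a one-ended subgroup, and include generators of $G$ among those of $\pi$.
For each $B$, all but finitely many elements of $G$ lie in a single member of $\E_B$.
Thus $G$ accumulates at exactly one end, which it must fix.
If $h_n\in C_\pi(g)$ converges to an end $x$ then so does $gh_n=h_ng$, and so $gx=x$.
This gives the other two assertions.

(3) An inverse limit of nonempty finite sets is nonempty.
Hence a subgroup of $F$ with no fixed point in $\E$ has none in $\E_B$, for some
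$F$-invariant $B$, and therefore for all larger such $B$.
There are only finitely many subgroups to consider.
\end{proof}

If $F$ is finite, the $F$-invariant sets $B$ are cofinal, and $H^n(F;-)$ commutes with
direct limits. Together with Shapiro's Lemma, this gives
\begin{equation}\tag{$*$}
H^n(F;A)=\varinjlim H^n(F;A_B),\qquad
H^n(F;A_B)\cong\bigoplus_y H^n(F_y;\Z),
\end{equation}
where $y$ runs over representatives of the $F$-orbits in $\E_B$.
The inclusion $\Z\to A_B$ induces the restriction maps $H^n(F;\Z)\to H^n(F_y;\Z)$.

\section{$PD_3$-complexes}

We now return to $\pi=\pi_1(X)$.
In Lemmas 2, 3 and 4 we assume that $\pi$ is infinite, but $X$ need not be
indecomposable.

\begin{lemma}
Let $F$ be a finite subgroup of $\pi$. Then
$\widehat{H}^n(F;\Z^w)\cong\widehat{H}^{n+3}(F;A/\Z)$ for all $n$,
and there is an exact sequence
\[
H^3(F;A)\to\widehat{H}^0(F;\Z^w)\to H^4(F;\Z)\xrightarrow{\ \iota\ }H^4(F;A),
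\]
in which $\iota$ is induced by the inclusion of the constants.
\end{lemma}

\begin{proof}
The chain complex of the universal cover $\widetilde{X}$ is chain homotopy equivalent
to a complex of projective $\Z[\pi]$-modules concentrated in degrees 0 to 3
(Proposition 1.1 of \cite{wall}).
Let $P_*$ be the projective complex obtained on tensoring this over $\Z$ with $\Z^w$.
Then $H_0(P_*)=\Z^w$ and $H_1(P_*)=0$.
Poincar\'e duality gives $H_3(P_*)\cong H^0(\pi;\Z[\pi])=0$ and
$H_2(P_*)\cong H^1(\pi;\Z[\pi])\cong A/\Z$, by Lemma 1(1).
(The twist by $w$ in duality cancels the one just introduced.)
If $Z_2$ is the module of 2-cycles we therefore have exact sequences
\[
0\to Z_2\to P_2\to P_1\to P_0\to\Z^w\to0
\]
and
\[
0\to P_3\to Z_2\to A/\Z\to0.
\]
As each $P_i$ is projective over $\Z[F]$,
\[
\widehat{H}^n(F;\Z^w)\cong\widehat{H}^{n+3}(F;Z_2)\cong\widehat{H}^{n+3}(F;A/\Z).
\]
Now substitute the case $n=0$ into the long exact cohomology sequence of
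$0\to\Z\to A\to A/\Z\to0$.
\end{proof}

The group $\widehat{H}^0(F;\Z^w)$ is $\Z/|F|\Z$ if $F$ is orientable, and is 0 otherwise.
The next two lemmas treat these cases in turn.
The first is in substance due to Crisp (Theorems 14 and 17 of \cite{Cr}) and
Hillman (Theorem 4.6 of \cite{Hi12}).

\begin{lemma}
An orientable finite subgroup $F<\pi$ acts freely on $\E$, and
$H^4(F;\Z)\cong\Z/|F|\Z$.
\end{lemma}

\begin{proof}
Let $C\leq F$ be a cyclic subgroup which fixes an end.
Evaluation at this end is a $C$-equivariant retraction $A\to\Z$, and so $\iota$ is
injective for $C$.
Moreover $H^3(C;A)=0$ by $(*)$, since subgroups of $C$ are cyclic.
Hence $\Z/|C|\Z=0$, by Lemma 2, and $C=1$.

Thus $F$ acts freely on $\E$.
By Lemma 1(3) and $(*)$ we have $H^3(F;A)=H^4(F;A)=0$,
and so Lemma 2 gives the second assertion.
\end{proof}

\begin{lemma}
Every non-orientable finite subgroup $F<\pi$ has order $2$.
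\end{lemma}

\begin{proof}
Take $B$ as in Lemma 1(3).
By Lemma 3, each stabilizer $F_y$ has $F_y^+=1$, and so is trivial or $\Z/2\Z^-$.
The map $\iota$ is injective, by Lemma 2, and it factors through $H^4(F;A_B)$.
Hence, by $(*)$, a class in $H^4(F;\Z)$ which restricts to 0 on every subgroup
$\Z/2\Z^-$ is itself 0. In other words,
\begin{equation}\tag{$**$}
H^4(F;\Z)\ \text{embeds in}\ (\Z/2\Z)^k,
\end{equation}
where $k$ is the number of orientation-reversing involutions in $F$.

This holds for every non-orientable finite subgroup of $\pi$.
Applied to cyclic subgroups, it shows that each element of $F\setminus F^+$ has order 2.
Suppose that $F^+$ has an element $b$ of prime order $p$, and let $a\in F\setminus F^+$.
Then $a^2=(ab)^2=1$, so $D=\langle a,b\rangle$ is a non-orientable dihedral group
of order $2p$.
If $p$ is odd then $H^4(D;\Z)$ has an element of order $p$.
If $p=2$ then $H^4(D;\Z)\cong(\Z/2\Z)^3$, whereas $D$ has only two
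orientation-reversing elements.
In each case $D$ violates $(**)$. Hence $F^+=1$.
\end{proof}

It remains to exclude graphs of finite orientable groups in which $w$ is carried by a
circuit.
This is Theorem 7.1 of \cite{Hi12}, and a reader content to quote it, as is done in
\cite{Hi17}, may go directly to Theorem 7 below.
We follow Hillman's plan of showing that all edge groups have even order,
with the next lemma replacing the list of groups of period 4.

\begin{lemma}
Let $F$ be a finite group with $H^4(F;\Z)\cong\Z/|F|\Z$, and let $P$ be a subgroup of
prime order $p$. If $N_F(P)$ has odd order then $N_F(P)=F$.
\end{lemma}

\begin{proof}
Let $u$ generate $H^4(F;\Z)$, and let $C\leq F$ be cyclic.
The transfer of $u|_C$ is $[F:C]u$, which has order $|C|$, so $u|_C$ generates
$H^4(C;\Z)$.
If $g\in N_F(C)$ acts on $C$ by $c\mapsto c^r$ then $r^2\equiv1$ mod $|C|$,
since $g$ fixes $u|_C$.
Thus an element of odd order centralizes every cyclic subgroup which it normalizes.

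As $p$ is odd, a Sylow $p$-subgroup $S\geq P$ is cyclic, by periodicity.
Hence $N_F(S)\leq N_F(P)$ has odd order, and so centralizes $S$.
By Burnside's Theorem $F$ has a normal $p$-complement $L$.
Let $q$ be a prime dividing $|L|$.
The number of Sylow $q$-subgroups of $L$ is prime to $p$, so $P$ normalizes one of
them, $Q$ say.
If $q=2$ then $P$ commutes with the unique involution in $Q$, contrary to hypothesis.
So $q$ is odd, $Q$ is cyclic, and $P$ centralizes $Q$.
Thus $N_F(P)$ contains a Sylow subgroup of $F$ for every prime.
\end{proof}

\begin{lemma}
Suppose that $\pi\cong\pi\mathcal{G}$ is infinite, where $(\mathcal{G},\Gamma)$ is
admissible and all vertex groups are finite and orientable. Then $X$ is orientable.
\end{lemma}

\begin{proof}
All finite subgroups of $\pi$ are orientable, since they fix vertices of $T$.
By Lemmas 1(2) and 3, nontrivial finite subgroups have finite centralizers, and hence
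finite normalizers.

Suppose that an edge $e$ of $T$ has stabilizer $G_e$ of odd order, and let $P\leq G_e$
have prime order.
The finite group $N_\pi(P)$ fixes a vertex $z$.
Let $v$ be the endpoint of $e$ farther from $z$.
Then $N_{G_v}(P)$ fixes $v$ and $z$, and so lies in $G_e$.
Hence $G_v=G_e$, by Lemmas 3 and 5.
Since $(\mathcal{G},\Gamma)$ is reduced, $e$ projects to a loop, whose edge group is
the whole of the finite vertex group.
The stable letter of this loop has infinite order and normalizes that group,
which is impossible.

Thus every edge stabilizer contains an involution.
Any two involutions in a vertex stabilizer are conjugate there, since a Sylow
2-subgroup has only one, by Lemma 3 and periodicity.
Let $a$ be an involution fixing a vertex $v$, and let $g\in\pi$.
Choose an involution in the stabilizer of each edge of the path from $v$ to $gv$.
This gives a chain of involutions from $a$ to $gag^{-1}$ in which consecutive terms fix
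a common vertex, and so are conjugate under $\pi^+$.
Hence $gag^{-1}=hah^{-1}$ for some $h\in\pi^+$.
Now $h^{-1}g$ lies in $C_\pi(a)$, which is finite and therefore orientable.
So $w(g)=1$.
\end{proof}

We can now prove Hillman's theorem.

\begin{theorem}
Suppose that $X$ is indecomposable and non-orientable, and that $\pi$ has infinitely
many ends. Then
\begin{enumerate}
\item $\pi\cong\pi\mathcal{G}$ for an admissible graph of groups
$(\mathcal{G},\Gamma)$ in which every vertex group has one end and every edge group
is $\Z/2\Z^-$;
\item $\pi\cong\pi^+\rtimes\Z/2\Z^-$;
\item $\pi^+\cong G*H$, with $G$ a free product of one or more $PD_3$-groups and $H$
a free group. Thus $\pi^+$ is torsion free, and is not free.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \S1, write $\pi\cong\pi\mathcal{G}$ with $(\mathcal{G},\Gamma)$ admissible.
There is at least one edge, since $\pi$ has more than one end.

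A one-ended vertex group has no nontrivial orientable finite subgroup, by Lemmas 1(2)
and 3. Nor has a non-orientable finite vertex group, by Lemma 4.
Since edge groups are nontrivial, if one vertex group is finite and orientable then so
are its neighbours, and hence so are all the vertex groups.
Lemma 6 excludes this.
Therefore each vertex group is one-ended or $\Z/2\Z^-$, and each edge group is
$\Z/2\Z^-$.

Suppose that $G_v=\Z/2\Z^-$ for some vertex $v$.
Since the graph is reduced every edge at $v$ is a loop.
So $v$ is the only vertex, and $G_v$ is central in $\pi$.
By Lemma 1(2) it acts trivially on $A$, and Lemma 2 gives
\[
\Z/2\Z\cong H^1(G_v;\Z^w)\cong H^4(G_v;A/\Z)\cong A/(2A+\Z).
\]
But $A/2A$ is the group of locally constant functions $\E\to\Z/2\Z$, which is infinite
since $\E$ is. This contradiction proves (1).
Any edge group splits $w$, which gives (2).

The subgroup $\pi^+$ acts on $T$ with trivial edge stabilizers.
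The quotient is again $\Gamma$, since all vertex and edge groups of $\mathcal{G}$ are
non-orientable.
Hence $\pi^+\cong G*H$, where $G$ is the free product of the one-ended groups $G_v^+$
and $H=\pi_1(\Gamma)$ is free.
By the Splitting Theorem, applied to the orientable double cover of $X$, each $G_v^+$
is the fundamental group of a $PD_3$-complex $Y$.
As this group has one end, duality gives $H_i(\widetilde{Y};\Z)=0$ for all $i\geq2$.
Thus $Y$ is aspherical and $G_v^+$ is a $PD_3$-group.
Such groups have cohomological dimension 3, so $\pi^+$ is torsion free and not free.
\end{proof}

\end{document}
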